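\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\n}{\nabla}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rm}{Rm}

\begin{document}

\title[A short proof for pinched expanding flows]{A short proof of convergence for pinched hypersurfaces expanding by high powers of curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
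Kr\"oner and Scheuer showed that a sufficiently pinched closed hypersurface of the Euclidean or hyperbolic space, moving outward with speed $F^{-p}$, $p>1$, expands to infinity and converges smoothly to a sphere after rescaling. The curvature function $F$ need not be concave. We give a short, self-contained proof. We add a small multiple of the squared gradient of the curvature to the pinching quantity and show that the resulting condition is preserved. Third order estimates then come from the maximum principle, and the linear Schauder estimate is the only regularity theorem needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be $\R^{n+1}$ or $\Hy^{n+1}$, $n\ge2$, with sectional curvature $K_N=-k$, where $k\in\{0,1\}$. This note concerns closed, connected hypersurfaces $M_t=x(t,M)\subset N$ that move along their outward unit normal $\nu$ according to
\begin{equation}\label{flow}
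\dot x=F^{-p}\nu,\qquad x(0,\cdot)=x_0,\qquad 1<p<\infty .
\end{equation}
Here $F$ is a function of the principal curvatures $\kappa_1\le\dots\le\kappa_n$, the eigenvalues of the Weingarten map $A$. We write $H=\tr A$ and impose the hypotheses of \cite{KS}.

\begin{ass}\label{assF}
On the cone $\Gamma_+=(0,\infty)^n$ the function $F$ is smooth, positive, symmetric and $1$-homogeneous, with $F_i=\partial F/\partial\kappa_i>0$ and $F(1,\dots,1)=n$.
\end{ass}

\begin{ass}\label{assM}
The hypersurface $M_0=x_0(M)$ is the graph of a smooth function $u(0,\cdot)>0$ on $\Sn$ in geodesic polar coordinates, and its principal curvatures lie in $\Gamma_+$.
\end{ass}

\begin{thm}[Kr\"oner--Scheuer \cite{KS}]\label{main}
Let $n\ge2$, $p>1$ and let Assumptions \ref{assF} and \ref{assM} hold. Suppose that on $M_0$
\begin{equation}\label{pinch}
\|A-kI\|^2-\tfrac1n(H-kn)^2<c_0(H-kn)^2,
\end{equation}
where $0<c_0<\frac1{n(n-1)}$ is sufficiently small in terms of $F$, $n$ and $p$. Then:
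\begin{enumerate}
\item[(i)] Problem \eqref{flow} has a unique smooth solution on a maximal interval $[0,T^*)$, and \eqref{pinch} is preserved. The time $T^*$ is finite if $K_N=0$ and infinite if $K_N=-1$.
\item[(ii)] Each $M_t$ is the graph of a function $u(t,\cdot)$ on $\Sn$, and $\min u(t,\cdot)\to\infty$ as $t\to T^*$. In every $C^m(\Sn)$ we have
\[
u/\Theta\to1\quad\text{if }K_N=0,\qquad u/t\to n^{-p}\quad\text{if }K_N=-1,
\]
where $\Theta(t)$ is the radius of the spherical solution that blows up at time $T^*$.
\item[(iii)] If $K_N=0$, there are $Q\in\R^{n+1}$ and $C=C(p,M_0,F)$ such that the spherical solution $S_t=S_{\Theta(t)}(Q)$ satisfies, in the Hausdorff distance,
\[
\dist(M_t,S_t)\le C\,\Theta(t)^{-(p-\frac12)}\qquad\forall\, t\in[0,T^*).
\]
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{KS}, part (iii) is stated with the exponent $p/2$. That version follows, since $p-\frac12>\frac p2$ and $\Theta$ is increasing. The gain is incidental; the curvature decay behind it is of the kind found in \cite[Sec.~3]{Sch16}. Some condition on $M_0$ is needed to keep the flow convex, by an example in \cite{KS}. For the failure of (iii) in hyperbolic space see \cite{HW}.
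\end{rem}

For $p=1$ the convergence of \eqref{flow} goes back to Gerhardt and Urbas \cite{Ge90,Ur90,Ur91} in $\R^{n+1}$; for $\Hy^{n+1}$ see \cite{Ge11}. Powers $p>1$ were treated in \cite{Schn,Ge14,Sch15,Sch16} for concave $F$ vanishing on $\partial\Gamma_+$. Surfaces moving by non-concave $F$ with $p\le1$ are studied in \cite{LWW}, and speeds depending on $A-I$ in \cite{WWZ}.

We know of no proof of Theorem \ref{main} other than the original one. It preserves \eqref{pinch}, bounds the speed by further maximum principles, and obtains H\"older continuity of the curvature from a Cordes--Nirenberg estimate, following Andrews and McCoy \cite{AM}. The asymptotics are then taken from three earlier papers: \cite{Ge14}, which uses Aleksandrov reflection \cite{CG}; \cite{Sch16}, which uses a stability theorem for almost umbilical hypersurfaces \cite{Le}; and \cite{Sch15}, which proves decay estimates in $\Hy^{n+1}$ order by order.

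Our proof needs none of these results. Put $b=A-kI$ and $\beta=\frac1n\tr b$. As \eqref{pinch} is a strict inequality, it implies
\begin{equation}\label{idea}
\frac{\|b-\beta I\|^2}{\beta^2}+\delta\,\frac{\|\n b\|^2}{\beta^3(\beta+k)}<n^2c_0
\end{equation}
on $M_0$ for some small $\delta>0$. We show that \eqref{idea} is preserved, by one computation for both ambient spaces. This gives the pinching and a gradient bound for the curvature together. In $\R^{n+1}$ the gradient bound controls the oscillation of the curvature, and the asymptotics reduce to an ordinary differential equation. In $\Hy^{n+1}$ a change of time turns the whole evolution into a uniformly parabolic problem on a \emph{bounded} interval.

Controlling the gradient of the curvature by the good term in the evolution of its traceless part is an idea of Hamilton \cite{Ha} and Huisken \cite{Hu}. Absorbing a quartic gradient term in this way is familiar from Shi's estimates \cite{Shi}. The use of $b$ is taken from \cite{KS}, and inequality \eqref{evE} below is a variant of the pinching computations in \cite{AM,KS}. The contribution here is to run these estimates as the single condition \eqref{idea} and to deduce the theorem directly from it.

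Sections \ref{Not} and \ref{Ev} contain standard facts and the evolution equations. Section \ref{PE} shows that \eqref{idea} is preserved. Sections \ref{EC} and \ref{HC} conclude the proof in the two ambient spaces.

\section{Notation and preliminaries}\label{Not}

We denote by $g$, $h$, $\n$ and $\|\cdot\|$ the metric, second fundamental form, connection and norm of $M_t$. The metric, connection and norm of the round sphere $\Sn$ are $\sigma$, $D$ and $|\cdot|$. By \cite{Gl}, $F$ is a smooth function of $A$. We put
\[
\psi=F^{-p},\qquad \lambda=n^{-p}.
\]
The letters $c,C$ denote positive constants that may change from line to line, and $X\simeq Y$ means $cY\le X\le CY$.

For a graph $u$ over $\Sn$ we use the variable $\phi$ and the function $\zeta$ given by
\[
\begin{aligned}
\phi&=-\log u,& \zeta(\phi)&=e^\phi=1/u&&\text{if }k=0,\\
\phi&=\log\coth(u/2),&\quad \zeta(\phi)&=\sinh\phi=1/\sinh u\quad&&\text{if }k=1.
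\end{aligned}
\]
With $\tilde g=\sigma+D\phi\otimes D\phi$ and $v=\sqrt{1+|D\phi|^2}$, the usual formulae for graphs, cf.\ \cite{Ge11,Ge14}, read
\begin{equation}\label{graph}
g=\zeta^{-2}\tilde g,\qquad A=v^{-1}\big(\zeta' I+\zeta\,\tilde g^{-1}D^2\phi\big),
\end{equation}
and \eqref{flow} becomes
\begin{equation}\label{scalar}
\partial_tu=v\psi,\qquad\text{that is,}\qquad\partial_t\phi=-v\zeta\psi .
\end{equation}
This equation is parabolic while $A>0$. It has a unique smooth solution with $A>0$ on a maximal interval $[0,T^*)$, which generates the unique solution of \eqref{flow} there \cite[Sec.~2.5, 2.6]{Ge06}. We use the standard continuation criterion: if $u$ is bounded in every $C^m(\Sn)$ and the principal curvatures stay in a compact subset of $\Gamma_+$, then $T^*$ cannot be finite. We shall see that $\min u\to\infty$, so $[0,T^*)$ is maximal for \eqref{flow} as well.

We need two consequences of \eqref{graph}. At a maximum point of $|D\phi|$ we have $D^2\phi(D\phi,\cdot)=0$, so $\zeta'/v$ is a principal curvature there. (This is also true if $D\phi\equiv0$.) Hence
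\begin{equation}\label{C1}
\max v\le\frac{\max\zeta'(\phi)}{\min\kappa_1}.
\end{equation}
Next, if $D\phi$, $D^2\phi$ and $D\log\zeta(\phi)$ are bounded, then $g\simeq\zeta^{-2}\sigma$ and the connections $\n$ and $D$ differ by a bounded tensor. In that case the $(1,1)$-tensor $b=A-kI$ satisfies
\begin{equation}\label{C3}
|Db|\le C\big(\zeta^{-1}\|\n b\|+\|b\|\big).
\end{equation}

The interior Schauder estimate \cite[Thm.~4.9]{Li} bounds a solution of a linear uniformly parabolic equation in $C^{2+\alpha,1+\alpha/2}$ on a smaller backward cylinder, in terms of its supremum, the ellipticity constants, and the $C^{\alpha,\alpha/2}$-norms of the coefficients and the right-hand side. We use it in the following form.

\begin{lemma}\label{reg}
Let $\cG$ be smooth on an open set $U\subset\R\times J^2(\Sn)$, where $J^2$ denotes the $2$-jets of functions, and let $(\partial\cG/\partial w_{ij})>0$. Suppose that $w\in C^\infty([0,\tau^*)\times\Sn)$, $\tau^*\le\infty$, solves
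\[
\partial_\tau w=\cG(\mu(\tau),w,Dw,D^2w)+\gamma(\tau),
\]
where $\mu'$ and $\gamma$ are bounded and the arguments of $\cG$ stay in a compact subset of $U$. If $w(\tau,\cdot)$ is bounded in $C^3(\Sn)$, then it is bounded in every $C^m(\Sn)$.
\end{lemma}

\begin{proof}
By the equation, $\partial_\tau w$ is bounded in $C^1(\Sn)$. Applying $\|\cdot\|_{C^2}^2\le C\|\cdot\|_{C^1}\|\cdot\|_{C^3}$ to $w(\tau,\cdot)-w(\tau',\cdot)$ shows that $D^2w$ is uniformly H\"older continuous in time as well as in space. Differentiating in a space variable removes $\gamma$ and gives a linear uniformly parabolic equation with H\"older continuous data. The Schauder estimate, applied successively to the spatial derivatives of each order, gives the claim for $\tau\ge\tau_0$, where $\tau_0\in(0,\tau^*)$ is fixed. On $[0,\tau_0]$ there is nothing to prove.
\end{proof}

\section{Evolution equations}\label{Ev}

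In this section and the next, constants depend only on $n$, $p$ and $F$ unless stated otherwise. Let
\[
a^{ij}=-\frac{\partial\psi}{\partial h_{ij}},\qquad\cL=\partial_t-a^{ij}\n_i\n_j,\qquad X^i_j=-d^2\psi(\n^iA,\n_jA),
\]
where $d^m\psi$ is the $m$-th derivative of $\psi$ as a function of $A$. By homogeneity, $a^{ij}h_{ij}=p\psi$. The standard evolution equations \cite[Sec.~2.3, 2.4]{Ge06} are $\dot g_{ij}=2\psi h_{ij}$ and
\begin{align}
\cL\psi&=\psi\,a^{ij}(h_{il}h^l_j-kg_{ij}),\label{evpsi}\\
\cL A&=X+a^{ij}(h_{il}h^l_j+kg_{ij})A-(p+1)\psi A^2-k(p-1)\psi I.\notag
\end{align}
Put $\theta=a^{ij}b_{il}b^l_j\ge0$. Since $k^2=k$, the coefficient of $A$ in the last line is $\theta+2kp\psi$. Substituting $A=b+kI$ gives
\begin{equation}\label{evb}
\cL b=X+\theta A-2k\psi b-(p+1)\psi b^2 .
\end{equation}

Where $\beta=\frac1n\tr b$ is positive, we define
\[
E=\frac b\beta-I,\qquad f=\frac{\|\n b\|^2}{\beta^3(\beta+k)} .
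\]

\begin{lemma}\label{key}
At every point where $\beta>0$ and $\|E\|\le\frac12$ we have
\begin{align}
\cL\beta&=-2k\psi\beta+O\big(\psi\beta^2(1+f)\big),\label{evbeta}\\
\cL\|E\|^2&\le\psi\beta\big(-2(p+1)\|E\|^2-cf+C\|E\|(\|E\|^2+f)\big),\label{evE}\\
\cL f&\le C\psi\beta\,(f+f^2).\label{evf}
\end{align}
\end{lemma}

\begin{proof}
The eigenvalues of $A/(\beta+k)$ lie in $[\frac12,\frac32]$. By homogeneity and compactness,
\begin{equation}\label{struct}
F\simeq\beta+k,\qquad a^{ij}\simeq\frac\psi Fg^{ij},\qquad\|d^m\psi\|\le C\frac{\psi}{F^m}\quad(m\le3).
\end{equation}
We shall often use $\beta,k\le CF$, and we convert gradient terms by
\begin{equation}\label{convert}
\frac\psi F\,\frac{\|\n b\|^2}{\beta^2}\simeq\psi\beta f .
\end{equation}
In particular $\|X\|\le C\psi\beta^2f$ and $\theta\|A\|\le C\psi\beta^2$, so the trace of \eqref{evb} gives \eqref{evbeta}.

\emph{Proof of \eqref{evE}.} The Codazzi equation $\n_ib^i_j=n\n_j\beta$ with $b=\beta(I+E)$ reads
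\[
(n-1)\n_j\beta-E^i_j\n_i\beta=\beta\,\n_iE^i_j .
\]
As $n\ge2$ and $\|E\|\le\frac12$, it yields $\|\n\beta\|\le C\beta\|\n E\|$, and therefore
\begin{equation}\label{codazzi}
\|\n b\|\simeq\beta\|\n E\| .
\end{equation}
The product rule gives
\[
\beta\cL E=\cL b-(I+E)\cL\beta+2a^{ij}\n_i\beta\,\n_jE .
\]
Insert \eqref{evb} and its trace, with $\theta A=\theta b+k\theta I$ and $b^2=\beta^2(I+2E+E^2)$. The multiples of $b$ cancel, and the gradient terms are $O(\psi\beta^2f)$. Thus
\[
\cL E=-\Big(\frac{k\theta}\beta+(p+1)\psi\beta\Big)E+O\big(\psi\beta(\|E\|^2+f)\big).
\]
Now $\cL\|E\|^2=2\tr(E\,\cL E)-2a^{ij}\tr(\n_iE\,\n_jE)$. The last term is at most $-c\psi\beta f$ by \eqref{struct}, \eqref{codazzi} and \eqref{convert}. Since $k\theta\ge0$, \eqref{evE} follows.

\emph{Proof of \eqref{evf}.} Let $\Gamma$ denote the Christoffel symbols of $g$, and let $*$ stand for linear combinations of contractions. Commuting derivatives,
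\[
\cL\n b=\n\cL b+\dot\Gamma*b+\n a*\n^2b+a*(\Rm*\n b+\n\Rm*b).
\]
By the Gauss equation, $\Rm=b*b+k\,b*g$. Together with $\dot g=2\psi h$ and \eqref{struct} this gives
\begin{gather*}
\|\Rm\|\le C\beta F,\qquad\|\n\Rm\|\le CF\|\n b\|,\qquad\|\dot\Gamma\|\le C\psi\|\n b\|,\\
\|\n\psi\|\le C\frac\psi F\|\n b\|,\qquad\|\n a\|\le C\frac{\psi}{F^2}\|\n b\|,\qquad\|\n\theta\|\le C\frac{\psi\beta}F\|\n b\|,\\
\|\n X\|\le C\frac\psi{F^2}\|\n b\|\,\|\n^2b\|+C\frac\psi{F^3}\|\n b\|^3 .
\end{gather*}
Differentiating \eqref{evb}, and noting $\psi F^{-3}\|\n b\|^2\le C\psi\beta f$, we obtain
\[
\cL\n b=-2k\psi\n b+O\Big(\psi\beta(1+f)+\frac\psi{F^2}\|\n^2b\|\Big)\|\n b\| .
\]
In $\|\n b\|^2=g^{ij}\tr(\n_ib\,\n_jb)$ the time derivative of $g^{ij}$ contributes
\[
-2\psi h^{ij}\tr(\n_ib\,\n_jb)\le-2k\psi\|\n b\|^2 .
\]
Hence, by Young's inequality,
\begin{equation}\label{evgrad}
\cL\|\n b\|^2\le-c\frac\psi F\|\n^2b\|^2+\big(-6k\psi+C\psi\beta(1+f)\big)\|\n b\|^2 .
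\end{equation}

The weight $\eta=\beta^{-3}(\beta+k)^{-1}$ is chosen to cancel the term $-6k\psi$. Indeed, $\beta\eta'/\eta=-3-\beta/(\beta+k)$ and $|\eta''|\le C\eta/\beta^2$, so \eqref{evbeta} and \eqref{convert} give
\begin{equation}\label{eveta}
\cL\eta=\eta'\cL\beta-\eta''a^{ij}\n_i\beta\,\n_j\beta\le\big(6k\psi+C\psi\beta(1+f)\big)\eta .
\end{equation}
The cross term in the product rule for $f=\eta\|\n b\|^2$ satisfies
\[
\big|2a^{ij}\n_i\eta\,\n_j\|\n b\|^2\big|\le C\frac\psi F\,\eta\,\frac{\|\n b\|^2}\beta\|\n^2b\|\le c\frac\psi F\,\eta\|\n^2b\|^2+C\psi\beta f^2,
\]
with the constant $c$ of \eqref{evgrad}. Combining this with \eqref{evgrad} and \eqref{eveta} proves \eqref{evf}.
\end{proof}

\section{The pinching estimates}\label{PE}

\begin{lemma}\label{pinching}
There is $\ep_0=\ep_0(n,p,F)\in(0,\frac12]$ with the following property. If $M_0$ satisfies \eqref{pinch} with $c_0=\ep^2/n^2$, $0<\ep\le\ep_0$, then on $[0,T^*)$
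\[
\beta>0,\qquad\|E\|<\ep,\qquad f\le C_0,
\]
where $C_0$ also depends on $M_0$. If $k=0$, then moreover
\begin{equation}\label{decay}
\|E\|^2+f\le C_0\,\beta^{2p+1}.
\end{equation}
\end{lemma}

\begin{proof}
On $M_0$, condition \eqref{pinch} says that $\|b-\beta I\|<\ep|\beta|$, so $\beta$ has no zero. At a maximum of $u(0,\cdot)$, \eqref{graph} gives $A\ge\zeta'I>kI$. Thus $\beta>0$ and $\|E\|<\ep$ on $M_0$. Choose $\delta\in(0,\ep]$ so small that
\[
W=\|E\|^2+\delta f<\ep^2\qquad\text{on }M_0 .
\]
Wherever $\beta>0$ and $W\le\ep^2$, we have $\|E\|\le\ep$ and $\delta(f+f^2)\le2\ep f$. There \eqref{evE} and \eqref{evf} give
\[
\cL W\le-\psi\beta\big((2p+2-C\ep)\|E\|^2+(c-C\ep)f\big).
\]
Since $\|E\|^2\ge W-\ep f$, for small $\ep_0$ we get
\begin{equation}\label{evW}
\cL W\le-\psi\beta\Big(\big(2p+\tfrac32\big)W+\frac c2f\Big).
\end{equation}
Note that $\ep_0$ does not depend on $\delta$.

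Let $T\le T^*$ be maximal such that $\beta>0$ and $W<\ep^2$ on $[0,T)$. On this interval $W\le\max_{M_0}W<\ep^2$ by the maximum principle. If $T<T^*$, then $\psi$, $\beta$ and $f\le\ep^2/\delta$ are bounded on $[0,T)$. By \eqref{evbeta}, $\cL\beta/\beta$ is then bounded below, so $\beta$ is still positive at time $T$. Both strict inequalities persist beyond $T$, a contradiction. Hence $T=T^*$, which proves the first claim.

Now let $k=0$ and $Z=W\psi^\alpha$ with $\alpha=2+1/p$. By \eqref{evpsi},
\[
\frac{\cL\psi}\psi=a^{ij}h_{il}h^l_j\le\kappa_n\,p\psi\le(1+\ep)p\psi\beta .
\]
At a positive spatial maximum of $Z$ we have $\n\log W=-\alpha\n\log\psi$. There \eqref{evW} and \eqref{convert} give
\begin{align*}
\cL\log Z&=\frac{\cL W}W+\alpha\frac{\cL\psi}\psi+(\alpha^2+\alpha)\,a^{ij}\n_i\log\psi\,\n_j\log\psi\\
&\le\psi\beta\Big(-\frac12+(2p+1)\ep+\Big(C-\frac c{2\ep^2}\Big)f\Big).
\end{align*}
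This is negative after decreasing $\ep_0$. So $\max Z$ does not increase, and \eqref{decay} follows because $\psi^{-\alpha}=F^{2p+1}\simeq\beta^{2p+1}$.
\end{proof}

From now on we assume $c_0\le\ep_0^2/n^2$. Then $c_0<\frac1{n(n-1)}$, and Lemma \ref{pinching} shows that \eqref{pinch} is preserved. Constants may now also depend on $M_0$, but not on $t$.

\section{The Euclidean case}\label{EC}

Let $k=0$, and put $q=p-\frac12$ and $\rho=1/\beta$. Each $M_t$ is strictly convex, so its Gauss map is a diffeomorphism onto $\Sn$. We use it to regard $\rho$, $\psi$, $A$ and the support function $s=\langle x,\nu\rangle$ as defined on $\Sn$. Then, cf.\ \cite[Sec.~2]{Ur91},
\begin{equation}\label{support}
\partial_ts=\psi,\qquad D^2s+s\sigma=A^{-1}.
\end{equation}
Let $R(t)$ be the mean value of $s$ over $\Sn$. By \eqref{support}, $R$ is also the mean value of $\frac1n\tr A^{-1}$, and $\dot R$ is the mean value of $\psi$.

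\begin{lemma}\label{radii}
We have $u\simeq\rho\simeq R$ and $\dot R\simeq R^p$. In particular $T^*<\infty$. Furthermore
\begin{gather}
A^{-1}=RI+O(R^{-q}),\label{round}\\
|\partial_ts-\dot R|+|\dot R-\lambda R^p|\le CR^{-1-q}\dot R .\label{ode}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{evpsi}, $\min\psi$ does not decrease, so $\rho\ge c$. Estimate \eqref{decay} says that $\|E\|+\sqrt f\le C\rho^{-1-q}$. Since $\|\n\rho\|\le\sqrt f$ and the Gauss map has differential $A$, we find
\[
|D\rho|\le C\rho^{-q},\qquad A^{-1}=\rho(I+E)^{-1}=\rho I+O(\rho^{-q}).
\]
The first inequality gives $\osc_{\Sn}\rho^{1+q}\le C$. With $\rho\ge c$ it follows that $\max\rho\le C\min\rho$ and $\osc\rho\le C\rho^{-q}$. As $R$ is the mean value of $\frac1n\tr A^{-1}$, we obtain $\rho\simeq R$ and \eqref{round}.

The speed is a smooth $p$-homogeneous function of $A^{-1}$, and $A^{-1}/R$ stays in a compact set of positive definite matrices. Hence
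\[
\psi\simeq R^p,\qquad\psi=\lambda R^p+O(R^{p-1-q}).
\]
Taking mean values gives $\dot R\simeq R^p$ and \eqref{ode}. Since $p>1$, $T^*$ is finite. Finally, $\partial_ts\simeq\dot R$ and $s(0,\cdot)>0$ imply $s\simeq R$. The functions $u$ and $s$ have the same minimum and maximum, so $u\simeq R$.
\end{proof}

\begin{lemma}\label{blowup}
The function $u/R$ is bounded in every $C^m(\Sn)$, and $R\to\infty$ as $t\to T^*$.
\end{lemma}

\begin{proof}
We return to the graph parametrization and put $w=\phi+\log R=\log(R/u)$. By \eqref{graph},
\begin{equation}\label{Ahat}
\hat A:=RA=v^{-1}e^w(I+\tilde g^{-1}D^2w).
\end{equation}
By Lemma \ref{radii}, $w$ is bounded and $\hat A\simeq I$. So \eqref{C1} bounds $Dw$, and \eqref{Ahat} then bounds $D^2w$. Since $f$ is bounded, $\|\n A\|\le CR^{-2}$, and \eqref{C3} gives $|D\hat A|\le C$. Solving \eqref{Ahat} for $D^2w$ and differentiating, we see that $w$ is bounded in $C^3$.

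In the time variable defined by $d\tau=R^{p-1}dt$, equation \eqref{scalar} reads
\[
\partial_\tau w=-ve^wF(\hat A)^{-p}+R^{-p}\dot R .
\]
The last term is a bounded function of time, so Lemma \ref{reg} gives the first claim. If the increasing function $R$ were bounded, the continuation criterion would contradict $T^*<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $K_N=0$]
We have shown that $T^*<\infty$ and $\min u\to\infty$. Spherical solutions satisfy $\dot\Theta=\lambda\Theta^p$, so $\Theta^{1-p}=(p-1)\lambda(T^*-t)$. By \eqref{ode},
\[
\Big|\frac d{dt}\big(R^{1-p}-\Theta^{1-p}\big)\Big|\le CR^{-p-1-q}\dot R .
\]
Integration over $[t,T^*)$ gives $|R^{1-p}-\Theta^{1-p}|\le CR^{-p-q}$. Hence, for $t$ close to $T^*$,
\[
|R-\Theta|\le CR^{-q}.
\]
Integrating the other half of \eqref{ode} shows that $s-R$ converges uniformly to a function $s_\infty$, with
\[
|s-R-s_\infty|\le CR^{-q}.
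\]
By \eqref{support} and \eqref{round}, $(\Delta_{\Sn}+n)(s-R)=\tr A^{-1}-nR$ tends to zero uniformly. Thus $(\Delta_{\Sn}+n)s_\infty=0$ weakly, which means that $s_\infty=\langle Q,\cdot\rangle$ for some $Q\in\R^{n+1}$. Altogether,
\[
|s-\langle Q,\cdot\rangle-\Theta|\le C\Theta^{-q}.
\]
So the convex body bounded by $M_t$ lies between the balls of radii $\Theta\pm C\Theta^{-q}$ around $Q$. This proves (iii) for $t$ close to $T^*$, and for all $t$ after increasing $C$.

In particular $u/\Theta\to1$ uniformly. By Lemma \ref{blowup}, $u/\Theta$ is bounded in every $C^m$, and interpolation gives (ii).
\end{proof}

\section{The hyperbolic case}\label{HC}

Let $k=1$ and $\mu=e^{-2\lambda t}$. By Lemma \ref{pinching}, all principal curvatures exceed $1$.

\begin{lemma}\label{hypdecay}
On $[0,T^*)$ we have
\[
\|b\|\le C\mu,\qquad\|\n b\|\le C\mu^{3/2},\qquad|u-\lambda t|\le C .
\]
\end{lemma}

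\begin{proof}
At a spatial maximum of $F$, equation \eqref{evpsi} gives
\[
\dot F\le-\psi\sum_iF_i(\kappa_i^2-1)\le-2\psi\sum_iF_i(\kappa_i-1)<0 .
\]
So $F$ is bounded, and by \eqref{struct} all $\kappa_i$ lie in a fixed compact interval $[1,C]$. Put $y=F-n$. Taylor's formula on $[1,C]^n$ gives
\[
y\simeq\sum_iF_i(\kappa_i-1)\simeq\beta,\qquad\sum_iF_i(\kappa_i-1)=y+O(y^2),\qquad\psi=\lambda+O(y).
\]
Hence the locally Lipschitz function $Y(t)=\max_{M_t}y$ satisfies, almost everywhere,
\[
\dot Y\le-cY\qquad\text{and}\qquad\dot Y\le(-2\lambda+CY)Y .
\]
The first inequality shows that $Y$ is integrable, and the second then gives $Y\le C\mu$. Thus $\|b\|\le C\mu$, and $f\le C$ yields the bound on $\n b$. At spatial extrema of $u$ we have $\partial_tu=\psi=\lambda+O(\mu)$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $K_N=-1$]
Put $w=\phi/\sqrt\mu$. Since $u\ge c$, we have $\phi\simeq e^{-u}$, so $w\simeq1$ by Lemma \ref{hypdecay}. As $\kappa_1>1$, \eqref{C1} gives $|D\phi|\le\sinh(\max\phi)$, so $|Dw|\le C$.

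Both $\cosh\phi$ and $S=\phi^{-1}\sinh\phi$ are entire functions of $\phi^2=\mu w^2$. Also $\tilde g=\sigma+\mu\,Dw\otimes Dw$ and $v^2=1+\mu|Dw|^2$. All four are therefore smooth functions of $(\mu,w,Dw)$, also across $\mu=0$. Equations \eqref{graph} and \eqref{scalar} become
\begin{align}
A&=v^{-1}\big(\cosh\phi\;I+\mu wS\,\tilde g^{-1}D^2w\big),\label{hypA}\\
\partial_tw&=w\big(\lambda-vS\,F(A)^{-p}\big).\label{hypw}
\end{align}
We rewrite the first of these as
\[
D^2w=\frac1{wS}\,\tilde g\Big(v\,\frac b\mu+\frac{v-\cosh\phi}\mu\,I\Big).
\]
The quotient $(v-\cosh\phi)/\mu$ is smooth in $(\mu,w,Dw)$, since its numerator vanishes at $\mu=0$. Thus $\|b\|\le C\mu$ bounds $D^2w$. Moreover $D\log\zeta=\coth\phi\,D\phi$ is bounded and $\zeta^{-1}\le C\mu^{-1/2}$, so \eqref{C3} and Lemma \ref{hypdecay} give $|Db|\le C\mu$. Differentiating the last display, we see that $w$ is bounded in $C^3$.

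With \eqref{hypA} inserted, the right-hand side of \eqref{hypw} is a smooth function of $(\mu,w,Dw,D^2w)$ on the open set $U$ where $w$, $S$, $\tilde g$ and $A$ are positive. It vanishes at $\mu=0$, where $A=I$ and $v=S=1$. Hence it equals $\mu\,\cG$ with $\cG$ smooth on $U$, and
\[
\frac{\partial\cG}{\partial w_{ij}}=p\,w^2S^2F^{-p-1}\,\frac{\partial F}{\partial h^l_i}\,\tilde g^{lj}
\]
is positive definite. The time variable $\tau=(1-\mu)/(2\lambda)$ ranges in a bounded interval and satisfies $d\tau=\mu\,dt$, so
\[
\partial_\tau w=\cG(1-2\lambda\tau,w,Dw,D^2w).
\]
The arguments stay in a compact subset of $U$, because $\mu\in[0,1]$, $w\simeq1$, $w$ is bounded in $C^2$ and $A\ge I$. By Lemma \ref{reg}, $w$ is bounded in every $C^m(\Sn)$.

Finally,
\[
u-\lambda t=\log\Big(\sqrt\mu\,\coth\frac{\sqrt\mu\,w}2\Big)
\]
is a smooth function of $(\mu,w)\in[0,1]\times(0,\infty)$. Hence $\|u-\lambda t\|_{C^m(\Sn)}\le C_m$ on $[0,T^*)$ for every $m$. The continuation criterion gives $T^*=\infty$. Therefore $\min u\to\infty$ and $\|u/t-n^{-p}\|_{C^m(\Sn)}\le C_m/t$, which completes the proof.
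\end{proof}

\end{document}
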